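\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\Ex}{{\mathbf E}}
\newcommand{\Pb}{{\mathbf P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PW}{{\mathcal P}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sinc}{\operatorname{sinc}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Exact error estimates for differential and falsified sampling expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L_p$-error of expansions $\sum_k c_k\phi(M^jx-k)$ with an arbitrary dilation matrix $M$. The coefficients are either values of a differential operator or expectations of averages of $f$ over a set of random size (falsified expansions). For falsified expansions, with any law of the size and $1\le p\le\infty$, we find necessary and sufficient conditions for the error to be of order $\|M^{-j}\|^n$ on $W_p^n$, to be dominated by a modulus of smoothness, and to be equivalent to it for every $f$ and $j$. The last criterion also covers general Kantorovich-type operators, and the kernel need not be band-limited. For differential expansions and $p<\infty$ such an equivalence is impossible. For both kinds we prove an estimate by best approximations that is exact on every class defined by a majorant.
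\end{abstract}

\section{Introduction}

A function in $L_2(\mathbb R)$ with spectrum in $[-2^{j-1},2^{j-1}]$ is reproduced by its Kotel'nikov--Shannon series
$$
\sum_{k\in\mathbb Z}f(2^{-j}k)\sinc(2^jx-k),\qquad \sinc x=\frac{\sin\pi x}{\pi x}.
$$
For other functions the series is only an approximation. Brown~\cite{Br} bounded its uniform error by the tail of $\h f$, and Schmeisser and Sickel~\cite{SS} described its $L_p$-error on Besov spaces.

Krivoshein and Skopina~\cite{KrS}, and then Kolomoitsev, Krivoshein and Skopina~\cite{KKS}, considered two multivariate versions of this series. The \emph{differential} and the \emph{falsified} expansions are, respectively,
\begin{equation}\label{two}
\sum_{k\in\zd}L[f(M^{-j}\cdot)](k)\,\phi(M^jx-k),\qquad
\sum_{k\in\zd}\Av_jf(M^{-j}k)\,\phi(M^jx-k).
\end{equation}
Here $L$ is a differential operator of order $N$, $h$ is a positive random variable, and
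$$
\Av_jf(x)=\Ex\,\frac1{V_h}\int_{|t|\le h}f(x+M^{-j}t)\,dt=\int_{\rd}f(x+M^{-j}t)\rho(t)\,dt,
$$
where $V_h$ is the volume of the ball of radius $h$. We write $Q_jf$ for either expansion, and $1/p+1/q=1$. The main results of~\cite{KKS} concern $p\ge2$ and kernels $\phi$ compatible with the coefficients, possibly with discontinuous $\h\phi$. If $\h f=O(|\xi|^{-N-d-\varepsilon})$, the differential error is $O(\vartheta^{-j(N+d/p+\varepsilon)})$, where $\vartheta$ is any positive number below the moduli of the eigenvalues of $M$. If $p>d$, $\Ex h^n<\infty$ and $\h f=O(|\xi|^{-n-d/q-\varepsilon})$, the falsified error is $O(\vartheta^{-jn})$.

Kolomoitsev and Skopina~\cite{KS17,KS21} later replaced the decay of $\h f$ by moduli of smoothness and best approximations, reached all $p$, and obtained lower estimates in special cases. Their bounds treat an averaging function $\rho$ either as a function with the integrability of $L_q$, or as a distribution, in which case $f$ must be as smooth as for point sampling. Matching direct and inverse estimates for point sampling are given in~\cite{K25}. Converse inequalities with additional terms appear in~\cite{AD,Dr,KP}. Recently Kolomoitsev~\cite{K26} proved one-term two-sided estimates for univariate Kantorovich-type operators in Banach lattices. His general theorem assumes the converse inequality on a space containing the range of the operator, and this assumption is then checked for particular kernels.

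In the present paper we replace sufficient conditions by necessary and sufficient ones. Nothing is assumed about the law of $h$.

First, the falsified expansions satisfy $\|f-Q_jf\|_p\le C\|M^{-j}\|^n|f|_{W_p^n}$ if and only if $\phi$ satisfies the Strang--Fix condition of order $n$, $\h\phi\h\rho=1+O(|\xi|^n)$, $\Ex h^n<\infty$ in the cases $p=1,\infty$, and
$$
\{2^{i(d/p-n)}\Pb(h\le2^{-i})\}_{i\ge0}\in\ell_q
$$
(Theorem~\ref{sob}). The last condition is what remains of the restriction $p>d$.

Second, we determine when
$$
\|f-Q_jf\|_p\asymp\Omega_n(f,M^{-j})_p\quad\text{for all }f\in L_p\text{ and all }j,
$$
where $\Omega_n$ is the modulus of smoothness. Besides the compatibility conditions above, exactly three things are needed:
\begin{itemize}
\item[(i)] $\rho\in L_q$;
\item[(ii)] $\big|1-\sum_k(\phi*\rho)(k)e^{-2\pi i(k,\xi)}\big|\ge c|\xi|^n$ a.e. on $[-1/2,1/2]^d$;
\item[(iii)] $1<p<\infty$ or $d=1$.
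\end{itemize}
For $1<p<\infty$, Theorem~\ref{main} allows general measures of smoothness, which heavy tails of $h$ make necessary. Theorem~\ref{crit} gives the criterion for non-radial averaging functions. For $B$-splines and $\rho\in L_q$ we show that $\|f-Q_jf\|_p\asymp\|f-\Av_jf\|_p$ for all $1\le p\le\infty$, with one exceptional case that is described exactly (Theorem~\ref{spl}).

Third, for differential expansions, and for falsified ones with $\rho\notin L_q$, we find the optimal additional term in the upper estimate (Theorem~\ref{opt}). This gives the exact range of Besov spaces on which the order $\|M^{-j}\|^s$ holds, for every $M$.

Several ideas are borrowed. Exactness on classes with a given majorant of best approximations, and the form of the extremal functions, follow Oskolkov~\cite{Os}. Applying the bounded sampling operator to $f-Q_jf$ is also the starting point in~\cite{K26}, and Wiener's lemma is used as in~\cite{JM}. The condition on small values of $h$ is a radial form of the Wolff potential condition~\cite{HW}. The obstruction in (iii) is of the kind found in~\cite{LM,Or}.

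Our results have the following limits. Kernels are assumed to be regular in the sense of Definition~\ref{reg}. This covers the kernels of~\cite{KKS} that are strictly compatible with $L$, and all the examples there, but not kernels whose Fourier transform has only finitely many derivatives near $\zd$. We do not treat distributions with merely measurable symbols. For $p=1,\infty$ and general kernels, we treat only the classical moduli.

Section~2 collects notation and known facts. Section~3 contains the general theorems. They are applied to differential expansions in Section~4 and to falsified ones in Section~5. Section~6 gives examples.

\section{Notation and basic facts}

Throughout, $1\le p\le\infty$, $j\ge0$, and $M$ is a real $d\times d$ matrix whose eigenvalues exceed $1$ in modulus. We write $B_r=\{|x|\le r\}$, $\td=[-\frac12,\frac12]^d$, $[\beta]=\beta_1+\dots+\beta_d$, and $|f|_{W_p^n}=\sum_{[\beta]=n}\|D^\beta f\|_p$. The coordinate vectors are $e_1,\dots,e_d$. The Fourier transform is $\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$, and $u(D)f=(u\h f)^\vee$. Constants in $\lesssim$ and $\asymp$ may depend on the fixed data, including the law of $h$, but not on $f$, $j$ or running indices. The number $\delta\in(0,1/4)$ is small, depends only on the fixed data, and is decreased when necessary.

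Fix a radially nonincreasing $\eta\in C^\infty$ with $\eta=1$ on $B_{1/2}$ and $\eta=0$ outside $B_1$. Set
$$
\eta_r=\eta(\cdot/r),\qquad \zeta=\eta-\eta_{1/2},\qquad g_{\xi,r}(x)=e^{2\pi i(\xi,x)}\eta^\vee(rx).
$$
Let $\PW_r$ be the space of $g\in L_p$ with spectrum in $B_r$, and let
$$
E_{\nu,j}(f)=\inf\{\|f-g\|_p:\ \operatorname{supp}\h g\subset M^{*j}B_{2^\nu}\},\qquad E_\nu=E_{\nu,0}.
$$
The norm of the Besov space $B^s_{p,\tau}$, $s>0$, $1\le\tau\le\infty$, is $\|f\|_p+\|\{2^{\nu s}E_\nu(f)\}_{\nu\ge0}\|_{\ell_\tau}$.

Let $\A$ be the algebra of Fourier transforms of finite measures. We say that $u\in\A$ near a point if $u$ agrees there with an element of $\A$. By Wiener's lemma, $1/u$ has this property wherever $u$ has it and does not vanish. We use four more facts.

\smallskip
(F1) The Bernstein and Plancherel--P\'olya inequalities~\cite{Tr}: if $g\in\PW_r$, then
$$
\|D^\beta g\|_p\lesssim r^{[\beta]}\|g\|_p,\qquad \Big\|\sup_{|y|\le2/r}|g(\cdot+y)|\Big\|_p\lesssim\|g\|_p .
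$$
Hence $\|\{\sup_{k+\td}|g|\}_k\|_{\ell_p}\lesssim r^{d/p}\|g\|_p$ for $r\ge1$. Also, $\|g|_{\zd}\|_{\ell_p}\asymp\|g\|_p$ on $\PW_{1/4}$.

(F2) If $u\in\A$ near $\xi$, then $\|u(D)g-u(\xi)g\|_p\le o(1)\|g\|_p$ as $r\to0$, uniformly over $g$ with spectrum in $\xi+B_r$. After a modulation this follows from $\|g(\cdot-t)-g\|_p\lesssim\min(1,r|t|)\|g\|_p$.

(F3) Let $U=\{1/4<|\xi|<2\}$ and $\|u\|_{(r)}=\|u(r\cdot)\|_{H^{(d+1)/2}(U)}$, where $H^\alpha$ is the $L_2$-Sobolev space. This space is an algebra of bounded continuous functions, and $\|1/u\|_{(r)}$ is bounded in terms of $\|u\|_{(r)}$ and $\inf_{rU}|u|$, see~\cite{RS}. Moreover, $\|\zeta(\cdot/r)u\|_\A\lesssim\|u\|_{(r)}$. By H\"ormander's theorem~\cite{CT}, $u(D)$ is bounded in $L_p$, $1<p<\infty$, if $\sup_r\|u\|_{(r)}<\infty$.

(F4) Let $p\in\{1,\infty\}$ and let $u\in\A$ near each point of $B_\delta\setminus\{0\}$. Suppose that $\|u(D)v\|_p\lesssim\|v\|_p$ for all Schwartz functions $v$ with spectrum in this set. Then $u$ agrees with an element of $\A$ in a punctured neighborhood of $0$. Indeed, the $\A$-norms of $u(\eta_\delta-\eta_r)$ equal their multiplier norms, so they are bounded, and we take a weak$^*$ limit as $r\to0$.
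\smallskip

The space ${\cal L}_p$ has the norm $\|\sum_k|\phi(\cdot+k)|\|_{L_p(\td)}$. The class $\cal B$ consists of all $\phi$ such that $\h\phi$ is supported in a box $\Pi=\prod[a_i,b_i]$ and belongs to $C^d(\Pi)$. Put $Sc=\sum_kc_k\phi(\cdot-k)$.

\begin{prop}[\cite{JM,KKS}]\label{bdd}
If $\phi\in{\cal L}_p$, or if $\phi\in\cal B$ and $1<p<\infty$, then $S:\ell_p\to L_p$ is bounded. Dually, $\|\{\int f(k+t)\w\phi(t)dt\}_k\|_{\ell_p}\le\|\w\phi\|_{{\cal L}_q}\|f\|_p$.
\end{prop}

\begin{defi}\label{reg}
A function $\phi$ as in Proposition~\ref{bdd} is \emph{regular} if $\h\phi(0)\ne0$ and the $L_p(\td)$-valued function
$$
\xi\mapsto Z(x,\xi)\sim\sum_{l\in\zd}\h\phi(\xi+l)e^{2\pi i(l,x)}
$$
is infinitely differentiable near $\xi=0$.
\end{defi}

For $\phi\in{\cal L}_p$ we have $Z(x,\xi)=\sum_k\phi(x-k)e^{2\pi i(k-x,\xi)}$. So the smoothness condition holds for compactly supported $\phi\in L_p$. It also holds for $\phi\in\cal B$ if $\h\phi$ is smooth near $\zd$. From now on $\phi$ is regular. It satisfies the \emph{Strang--Fix condition of order $n$} if $D^\beta\h\phi(l)=0$ for $[\beta]<n$ and $l\in\zd\setminus\{0\}$.

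The modulus of smoothness is $\Omega_n(f,M^{-j})_p=\sup_{|t|\le1}\|\Delta^n_{M^{-j}t}f\|_p$. We need a finer scale as well.

\begin{defi}
A \emph{gauge} is a positive bounded nondecreasing $\psi\in C^\infty(0,\infty)$ with $\psi(0+)=0$ and $|r^i\psi^{(i)}(r)|\le C_i\psi(r)$ for all $i$. For $1<p<\infty$ we set
$$
\Omega_\psi(f,M^{-j})_p=\|\psi(|M^{*-j}D|)f\|_p .
$$
For $p\in\{1,\infty\}$ we allow only the gauges $\psi_n(r)=r^n(1+r^2)^{-n/2}$, $n\in\mathbb N$, and set $\Omega_{\psi_n}=\Omega_n$.
\end{defi}

For $1<p<\infty$ we also have $\Omega_{\psi_n}\asymp\Omega_n$. Every gauge satisfies $\psi(2r)\lesssim\psi(r)$, and so it dominates a power of $r$ on $(0,1]$. The seminorm $\Omega=\Omega_\psi(\cdot,I)_p$ has the following properties. They follow from (F2) and (F3) if $1<p<\infty$, and they are classical for $\Omega_n$, see~\cite{KT}.
\begin{itemize}
\item[($\Omega$1)] $\Omega(f)\lesssim\|f\|_p$ and $\Omega(u(D)f)\le\|u\|_\A\Omega(f)$.
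\item[($\Omega$2)] $\psi(r)\|f-\eta_r(D)f\|_p\lesssim\Omega(f)$ for $0<r\le\sqrt d$.
\item[($\Omega$3)] If $r^n\lesssim\psi(r)$ on $(0,1]$, then $|g|_{W_p^n}\lesssim\Omega(g)$ on $\PW_1$. If $\psi=\psi_n$, then $\Omega(f)\lesssim|f|_{W_p^n}$.
\item[($\Omega$4)] $\limsup_{r\to0}\Omega(g_{\xi,r})/\|g_{\xi,r}\|_p\lesssim\psi(|\xi|)$ for $\xi\neq0$.
\item[($\Omega$5)] Let $1<p<\infty$ and $\|u\|_{(r)}\lesssim\psi(r)$ for small $r$. Then $\|u(D)g\|_p\lesssim\Omega(g)$ on $\PW_\delta$. The reverse inequality holds if also $|u(\xi)|\gtrsim\psi(|\xi|)$ near $0$.
\end{itemize}

\section{Scaling approximation}

Let $\Lambda$ be a differential operator with constant coefficients, or let $\Lambda f(x)=\int f(x+t)\w\phi(t)dt$ with $\w\phi\in L_1$. Write $\Lambda=\lambda(D)$ and put
$$
Rf=\Lambda f|_{\zd},\qquad Q=SR,\qquad Q_jf(x)=Q[f(M^{-j}\cdot)](M^jx).
$$
The substitution $f\mapsto f(M^{-j}\cdot)$ takes $\|f-Q_jf\|_p$, $\Omega_\psi(f,M^{-j})_p$ and $E_{\nu,j}(f)$ to the same quantities with $j=0$, up to the common factor $|\det M|^{j/p}$. Inequalities between them will therefore be proved for $j=0$ only. Set
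$$
\sigma_l(\xi)=\delta_{l0}-\lambda(\xi)\h\phi(\xi+l),\quad l\in\zd,\qquad \sigma=\sigma_0=1-\lambda\h\phi .
$$

\begin{lem}\label{str}
Let $\phi$ satisfy the Strang--Fix condition of order $n$. There are $1$-periodic functions $u_{\beta k}$ with $\sum_{\beta,k}\|u_{\beta k}\|_{L_p(\td)}<\infty$ such that, for $g\in\PW_\delta$,
\begin{equation}\label{S}
S(g|_{\zd})=\h\phi(D)g+\sum_{[\beta]=n}\sum_{k\in\zd}u_{\beta k}\,D^\beta g(\cdot+k).
\end{equation}
The double sum has $L_p$-norm $\lesssim|g|_{W_p^n}$, and
\begin{equation}\label{low}
\|g-Qg\|_p\lesssim\|\sigma(D)g\|_p+|g|_{W_p^n}.
\end{equation}
\end{lem}

{\bf Proof.} For a Schwartz function $g\in\PW_{2\delta}$, Poisson's formula gives
$$
S(g|_{\zd})(x)=\int\h g(\xi)Z(x,\xi)e^{2\pi i(x,\xi)}d\xi .
$$
The derivatives of $Z-\h\phi$ in $\xi$ of order less than $n$ vanish at $0$. Hence $Z-\h\phi=\sum_{[\beta]=n}(2\pi i\xi)^\beta Z_\beta$ with smooth $L_p(\td)$-valued $Z_\beta$. Expanding $\eta_{4\delta}Z_\beta=\sum_ku_{\beta k}(x)e^{2\pi i(k,\xi)}$ on $\td$, we get~\eqref{S}. The bound for the double sum follows from (F1).

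A general $g\in\PW_\delta$ is the limit of $g\,\eta^\vee(r\cdot)/\eta^\vee(0)$ as $r\to0$. The convergence is in $L_p$ if $p<\infty$, and it is bounded and pointwise, with all derivatives, if $p=\infty$. So~\eqref{S} persists. Applying it to $\Lambda g$ gives~\eqref{low}. $\Diamond$

\begin{lem}\label{wave}
If $g\in L_1$ has spectrum in a ball of radius $1/4$, then $\|\sigma_l(D)g\|_p\lesssim\|g-Qg\|_p$ for all $l$. If $\xi\in\zd+B_\delta$, then
$$
\liminf_{r\to0}\frac{\|g_{\xi,r}-Qg_{\xi,r}\|_p}{\|g_{\xi,r}\|_p}\gtrsim\sup_l|\sigma_l(\xi)|,
$$
and the right-hand side is $\gtrsim1$ when $\xi\notin B_\delta$.
\end{lem}

{\bf Proof.} The Fourier transform of $g-Qg$ is $\sum_l(\sigma_l\h g)(\cdot-l)$. A translate of $\eta_{1/2}$ isolates each term, which proves the first assertion. The second follows from (F2). Finally, let $\xi\in k+B_\delta$ with $k\ne0$. If $|\lambda(\xi)|\|\h\phi\|_\infty\le1/2$, then $|\sigma_0(\xi)|\ge1/2$. Otherwise $|\sigma_{-k}(\xi)|\gtrsim1$, because $\h\phi(0)\ne0$. $\Diamond$

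\begin{defi}\label{comp}
The kernel $\phi$ and the operator $\Lambda$ are \emph{$\psi$-compatible} if, for some $n$ with $r^n\lesssim\psi(r)$ on $(0,1]$, the Strang--Fix condition of order $n$ holds and near the origin
$$
\sigma=\sigma^*+\sum_{[\beta]=n}\xi^\beta v_\beta,\qquad v_\beta\in\A,\qquad\|\sigma^*\|_{(r)}\lesssim\psi(r).
$$
For $p\in\{1,\infty\}$ we require $\psi=\psi_n$ and $\sigma^*=0$.
\end{defi}

In this case ($\Omega$3), ($\Omega$5) and~\eqref{low} give
\begin{equation}\label{low2}
\|g-Qg\|_p\lesssim\|\sigma(D)g\|_p+|g|_{W_p^n}\lesssim\Omega(g),\qquad g\in\PW_\delta .
\end{equation}

\begin{rem}\label{tay}\rm
Suppose that $\Lambda$ is a differential operator or that $|t|^n\w\phi\in L_1$. Then the Strang--Fix condition of order $n$ and the relation $\sigma=O(|\xi|^n)$ imply $\psi_n$-compatibility. Indeed, Taylor's formula gives $\lambda=P+\sum_{[\beta]=n}\xi^\beta v_\beta$ with a polynomial $P$ and $v_\beta\in\A$. The function $1-\h\phi P$ is smooth near $0$ and is $O(|\xi|^n)$.
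\end{rem}

The next definition measures how far $R$ is from being bounded in $L_p$.

\begin{defi}
A positive nondecreasing sequence $\{A_\nu\}_{\nu\ge0}$ with $A_{\nu+1}\lesssim A_\nu$ is a \emph{growth sequence} of $\Lambda$ if the following conditions hold.
\begin{itemize}
\item[\rm(G1)] There is a Banach space $X$, continuously embedded in $L_p$, such that $R:X\to\ell_p$ is bounded and $\|g\|_X\lesssim A_\nu\|g\|_p$ for $g\in\PW_{2^\nu}$.
\item[\rm(G2)] There are $g_\nu\in\PW_{2^\nu}$ with $\|g_\nu\|_p\le1$, $\operatorname{Re}\Lambda g_\nu(0)\ge cA_\nu-C$ and $\|\{\Lambda g_\nu(k)\}_{k\ne0}\|_{\ell_p}\le C$.
\end{itemize}
\end{defi}

Separating the term $k=0$ in $Qf$, we see that every finite sum $f=\sum x_\nu g_\nu$ with $x_\nu\ge0$ satisfies
\begin{equation}\label{test}
\|f-Qf\|_p\ge c\sum x_\nu A_\nu-C\sum x_\nu .
\end{equation}

\begin{theo}\label{opt}
Let $\phi$ and $\Lambda$ be $\psi$-compatible, and let $\{A_\nu\}$ be a growth sequence of $\Lambda$.
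\begin{itemize}
\item[$(A)$] Let $f\in L_p$, with $f$ uniformly continuous if $p=\infty$. If the series below converges, then $f(M^{-j}\cdot)\in X$ and
\begin{equation}\label{optest}
\|f-Q_jf\|_p\lesssim\Omega_\psi(f,M^{-j})_p+\sum_{\nu=0}^\infty(A_{\nu+1}-A_\nu)E_{\nu,j}(f).
\end{equation}
\item[$(B)$] Let $\varepsilon_\nu\downarrow0$. The supremum of $\|f-Q_jf\|_p$ over all band-limited $f\in L_p$ with $\Omega_\psi(f,M^{-j})_p\le\varepsilon_0$ and $E_{\nu,j}(f)\le\varepsilon_\nu$, $\nu\ge0$, is equivalent to
$$
\varepsilon_0+\sum_{\nu=0}^\infty(A_{\nu+1}-A_\nu)\varepsilon_\nu,
$$
uniformly in $j$ and $\{\varepsilon_\nu\}$.
\end{itemize}
\end{theo}

{\bf Proof.} $(A)$ Let $\Sigma(f)$ be the series in~\eqref{optest} for $j=0$. We claim that
\begin{equation}\label{X}
\|f\|_X\lesssim\|f\|_p+\Sigma(f).
\end{equation}
If $\{A_\nu\}$ is bounded, this follows from (G1), since band-limited functions approximate $f$ in $L_p$. Otherwise, set $\nu_0=0$ and let $\nu_{i+1}$ be the first index with $A_{\nu_{i+1}}\ge2A_{\nu_i}$. Then $A_{\nu_{i+1}}\lesssim A_{\nu_i}$. Choose $f_i\in\PW_{2^{\nu_i}}$ with $\|f-f_i\|_p\le2E_{\nu_i}(f)$. For $i\ge1$,
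$$
\|f_{i+1}-f_i\|_X\lesssim A_{\nu_i}E_{\nu_i}(f)\le2\sum_{\nu_{i-1}\le\nu<\nu_i}(A_{\nu+1}-A_\nu)E_\nu(f).
$$
Since $\|f_1\|_X\lesssim\|f\|_p$, summation gives~\eqref{X}.

Now take $g=\eta_\delta(D)f$. We have $\Sigma(f-g)=\Sigma(f)$, so
$$
\|f-Qf\|_p\lesssim\|g-Qg\|_p+\|f-g\|_p+\Sigma(f).
$$
It remains to use~\eqref{low2}, ($\Omega$1) and ($\Omega$2).

$(B)$ The upper bound is $(A)$. For the lower bound, consider $f=\sum_{\nu\le K}(\varepsilon_\nu-\varepsilon_{\nu+1})g_{\nu+1}$. Then $\|f\|_p\le\varepsilon_0$ and $E_\nu(f)\le\varepsilon_\nu$, so a fixed multiple of $f$ belongs to the class. Also,
$$
\sum_{\nu\ge0}(\varepsilon_\nu-\varepsilon_{\nu+1})A_{\nu+1}=A_0\varepsilon_0+\sum_{\nu\ge0}(A_{\nu+1}-A_\nu)\varepsilon_\nu .
$$
By~\eqref{test}, the supremum is at least $c\sum(A_{\nu+1}-A_\nu)\varepsilon_\nu-C\varepsilon_0$. By Lemma~\ref{wave}, some $g=g_{e_1,r}\in\PW_2$ satisfies $Qg\ne g$. Testing on a fixed multiple of $\varepsilon_0g$ shows that the supremum is also $\gtrsim\varepsilon_0$. Together these two bounds prove $(B)$. $\Diamond$

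\begin{coro}\label{bes}
Under the assumptions of Theorem~\ref{opt}, let $\psi=\psi_n$, $0<s<n$, and $1/\tau+1/\tau'=1$. If $\{2^{-\nu s}A_\nu\}\in\ell_{\tau'}$, then
$$
\sup\{\|f-Q_jf\|_p:\ \|f\|_{B^s_{p,\tau}}\le1\}\asymp\|M^{-j}\|^s .
$$
Otherwise, for each $j$, the error is unbounded on the band-limited functions of this ball.
\end{coro}

{\bf Proof.} The set $M^{*j}B_{2^\nu}$ contains the ball of radius $2^\nu/\|M^{-j}\|$. Hence
$$
\Omega_n(f,M^{-j})_p+\|\{2^{\nu s}E_{\nu,j}(f)\}\|_{\ell_\tau}\lesssim\|M^{-j}\|^s\|f\|_{B^s_{p,\tau}},
$$
and the upper bound follows from~\eqref{optest} by H\"older's inequality.

For the lower bound, take a unit vector $v$ with $|M^{*j}v|=1/\|M^{-j}\|$. By Dirichlet's approximation theorem, $\xi=tv\in\zd+B_\delta$ for some integer $1\le t\le C(d,\delta)$. For small $r$, the function $f=g_{\xi,r}(M^j\cdot)$ has spectrum in a ball about $0$ of radius $C/\|M^{-j}\|$. Therefore $\|f\|_{B^s_{p,\tau}}\lesssim\|M^{-j}\|^{-s}\|f\|_p$, while $\|f-Q_jf\|_p\gtrsim\|f\|_p$ by Lemma~\ref{wave}.

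Finally, $f=\sum x_\nu g_\nu$ with $x_\nu\ge0$ satisfies $\|f\|_{B^s_{p,\tau}}+\sum x_\nu\lesssim\|\{2^{\nu s}x_\nu\}\|_{\ell_\tau}$. The last assertion follows from~\eqref{test} by duality, since the Besov space is invariant under $f\mapsto f(M^j\cdot)$. $\Diamond$

\medskip
We turn to estimates from below for individual functions. For the rest of this section, $\w\phi\in{\cal L}_q$ and $\phi$ satisfies the Strang--Fix condition of order $n$. Then $R:L_p\to\ell_p$ is bounded, and $T=RS$ is a convolution operator on $\ell_p$ with symbol
$$
b(\xi)=\sum_{k\in\zd}\Lambda\phi(k)e^{-2\pi i(k,\xi)}.
$$
If $\phi\in{\cal L}_p$, this series converges absolutely. If $\phi\in\cal B$, then $b=\sum_l(\lambda\h\phi)(\cdot+l)$ a.e., and $\h\phi=\chi_\Pi\theta$ with a compactly supported $\theta\in C^d(\rd)$, so that $\theta\in\A$. In this case $\td$ splits into finitely many boxes, and inside each of them $b$ agrees with an absolutely convergent Fourier series.

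Apply $R$ to~\eqref{S}. The functions $u_{\beta k}$ are periodic, and $\|u_{\beta k}\w\phi\|_1\le\|u_{\beta k}\|_{L_p(\td)}\|\w\phi\|_{{\cal L}_q}$. We obtain $T(g|_{\zd})=(b(D)g)|_{\zd}$ for $g\in\PW_\delta$, where near the origin
\begin{equation}\label{b}
1-b=\sigma+\sum_{[\beta]=n}\xi^\beta w_\beta,\qquad w_\beta\in\A .
\end{equation}

\begin{lem}\label{red}
Let $\Omega$ be any seminorm on $L_p$ that satisfies {\rm($\Omega$1)}. Suppose that $\|f-\eta_r(D)f\|_p\le C_r\Omega(f)$ for each small $r>0$, and that $\|\sigma(D)g\|_p+|g|_{W_p^n}\lesssim\Omega(g)$ on $\PW_\delta$. Then $\|f-Qf\|_p\lesssim\Omega(f)$ on $L_p$.

Suppose also that $\Omega(g)\lesssim\|(1-b)(D)g\|_p$ on $\PW_\delta$, and that $|1-b|$ is essentially bounded away from zero on $\td\setminus B_r$ for each $r>0$. Then $\Omega(f)\lesssim\|f-Qf\|_p$ on $L_p$.
\end{lem}

{\bf Proof.} The first assertion follows from~\eqref{low} with $g=\eta_\delta(D)f$, because $Q$ is bounded.

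For the second, put $c=Rf$ and $y=(I-T)c=R(f-Qf)$. Then $\|y\|_{\ell_p}\lesssim\|f-Qf\|_p$. Let
$$
g=\sum_kc_k\eta_\delta^\vee(\cdot-k)\in\PW_\delta,\qquad c'=g|_{\zd},\qquad c''=c-c'.
$$
The sequence $c''$ is obtained from $y$ by the multiplier $(1-\eta_\delta)/(1-b)$ on $\td$. If $\phi\in{\cal L}_p$, this multiplier has an absolutely convergent Fourier series, by Wiener's lemma. If $\phi\in\cal B$, the same lemma shows that it is a finite sum of such series multiplied by indicators of boxes. These indicators are multipliers of $\ell_p$, $1<p<\infty$, by M.~Riesz's theorem. In both cases $\|c''\|_{\ell_p}\lesssim\|y\|_{\ell_p}$.

By~\eqref{S} and (F1),
$$
\Omega(Sc')\lesssim\Omega(g)\lesssim\|(1-b)(D)g\|_p\asymp\|(I-T)c'\|_{\ell_p}=\|y*(\eta_\delta^\vee|_{\zd})\|_{\ell_p}\lesssim\|y\|_{\ell_p}.
$$
Since $f=(f-Qf)+Sc'+Sc''$, the lemma follows. $\Diamond$

\begin{theo}\label{crit}
Let $\w\phi\in{\cal L}_q$, and let $\phi$ and $\Lambda$ be $\psi$-compatible. Then $\|f-Q_jf\|_p\lesssim\Omega_\psi(f,M^{-j})_p$ on $L_p$. The reverse inequality holds on $L_p$ if and only if
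\begin{equation}\label{nd}
|1-b(\xi)|\gtrsim\psi(|\xi|)\ \text{ a.e. on }\td,\qquad\text{and}\qquad 1<p<\infty\ \text{ or }\ d=1 .
\end{equation}
\end{theo}

{\bf Proof.} The upper bound follows from~\eqref{low2} and Lemma~\ref{red}.

\emph{Sufficiency of~\eqref{nd}.} By~\eqref{b} and Definition~\ref{comp}, near the origin
$$
1-b=\sigma^*+P+\sum_{[\beta]=n}\xi^\beta v'_\beta,
$$
where $P$ is a homogeneous polynomial of degree $n$, $v'_\beta\in\A$ and $v'_\beta(0)=0$. The last sum is $o(\psi(|\xi|))$, so $|\sigma^*+P|\gtrsim\psi(|\xi|)$ near $0$. Consequently,
$$
\Omega(g)\le C_0\|(\sigma^*+P)(D)g\|_p,\qquad g\in\PW_\delta .
$$
For $1<p<\infty$ this is ($\Omega$5). For $p\in\{1,\infty\}$ and $d=1$ it is ($\Omega$3), since then $\sigma^*+P$ is a nonzero multiple of $\xi^n$.

By (F2) and ($\Omega$3), the last sum applied to $g\in\PW_\delta$ has norm at most $\Omega(g)/(2C_0)$ once $\delta$ is small enough. Hence $\Omega(g)\le2C_0\|(1-b)(D)g\|_p$, and Lemma~\ref{red} applies.

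\emph{Necessity.} Assume that $\Omega(f)\lesssim\|f-Qf\|_p$. For almost every $\xi\in\td\setminus\{0\}$ we have $b\in\A$ near $\xi$. Fix such a point. We may suppose that $b(\xi)\ne0$, since $\psi$ is bounded. Let $c=g_{\xi,r}|_{\zd}$ and $f=Sc$.

By (F1) and (F2), $\|Tc-b(\xi)c\|_{\ell_p}=o(\|c\|_{\ell_p})$ as $r\to0$. Since $Tc=Rf$, it follows that $\|c\|_{\ell_p}=O(\|f\|_p)$. Therefore
$$
\|f-Qf\|_p=\|S(c-Tc)\|_p\le(|1-b(\xi)|+o(1))\|f\|_p .
$$
The spectrum of $f$ lies in $\xi+\zd+B_r$, so $\eta_{|\xi|/2}(D)f=0$ for small $r$. By ($\Omega$2), $\psi(|\xi|)\|f\|_p\lesssim\Omega(f)$. This proves the first condition in~\eqref{nd}.

Suppose now that $p\in\{1,\infty\}$ and $d\ge2$. For $g\in\PW_\delta$ and $f=S(g|_{\zd})$ we have $\eta_{1/2}(D)f=\h\phi(D)g$. As $\h\phi(0)\ne0$,
$$
|g|_{W_p^n}\lesssim\Omega(g)\lesssim\Omega(f)\lesssim\|f-Qf\|_p\lesssim\|(1-b)(D)g\|_p .
$$
By (F4), the function $\xi_1^n/(1-b(\xi))$ has a limit at the origin. It vanishes on the $\xi_2$-axis. On the $\xi_1$-axis it stays away from zero, since $1-b=O(|\xi|^n)$. This is a contradiction. $\Diamond$

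\section{Differential expansions}

Let $\Lambda=L=\sum_{[\beta]\le N}a_\beta D^\beta$ have order exactly $N$, with $a_0\ne0$. Then $Q_jf$ is the first expansion in~\eqref{two}.

\begin{theo}\label{diff}
Let $\phi$ satisfy the Strang--Fix condition of order $n$, and let $1-\lambda\h\phi=O(|\xi|^n)$.
\begin{itemize}
\item[$(A)$] Both assertions of Theorem~\ref{opt} hold with $\psi=\psi_n$ and $A_\nu=2^{\nu(N+d/p)}$.
\item[$(B)$] Let $0<s<n$. If $s>N+d/p$, or if $s=N+d/p$ and $\tau=1$, then the supremum of the error on the unit ball of $B^s_{p,\tau}$ is $\asymp\|M^{-j}\|^s$. In all other cases it is infinite.
\item[$(C)$] If $p<\infty$, then for no gauge $\psi$ and no $j$ does $\Omega_\psi(f,M^{-j})_p\lesssim\|f-Q_jf\|_p$ hold on $C_c^\infty$.
\end{itemize}
\end{theo}

{\bf Proof.} Compatibility follows from Remark~\ref{tay}. By (F1), condition (G1) holds for the space of $f\in C^N$ with finite norm $\sum_{[\beta]\le N}\|\{\sup_{k+\td}|D^\beta f|\}_k\|_{\ell_p}$.

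Let $L_N$ be the principal part of $L$. Choose a Schwartz function $G\in\PW_1$ with $\|G\|_p=1$ and $L_NG(0)>0$, and put $g_\nu=2^{\nu d/p}G(2^\nu\cdot)$. Then $Lg_\nu(0)=A_\nu(L_NG(0)+O(2^{-\nu}))$, and $|Lg_\nu(k)|\lesssim|k|^{-d-1}$ for $k\ne0$. This gives (G2). Now $(A)$ and $(B)$ follow from Theorem~\ref{opt} and Corollary~\ref{bes}.

For $(C)$, take $f_0\in C_c^\infty$ close to $\phi$ in $L_p$, and set
$$
f=f_0+a_0^{-1}\sum_k(\delta_{k0}-Lf_0(k))\,\eta_r(\cdot-k).
$$
The sum is finite. For small $r$ we have $Qf=\phi$, and $f$ is still close to $\phi$. Thus $\|f-Qf\|_p$ is arbitrarily small, while $\Omega(f)$ is close to $\Omega(\phi)>0$. $\Diamond$

\begin{rem}\rm
Strict compatibility in~\cite{KKS} means that $\lambda\h\phi=1$ near $0$ and that $\h\phi=0$ near the other points of $\zd$. Such kernels are regular and satisfy the assumptions of Theorem~\ref{diff} for every $n$. By the Hausdorff--Young inequality, the functions considered there belong to $B^{N+d/p+\varepsilon}_{p,\infty}$. So $(B)$ contains the $L_p$-rate of~\cite{KKS}, with $\vartheta^{-j}$ replaced by the exact quantity $\|M^{-j}\|$.

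For isotropic $M$, the upper bound in $(A)$ is essentially that of~\cite{KS21}. The series used there runs over the sets $M^{*\nu}\td$. If the eigenvalues of $M$ have different moduli, its convergence on $B^s_{p,\tau}$ requires more smoothness than $(B)$.
\end{rem}

\section{Falsified sampling expansions}

Let $h$ be any positive random variable. Put
$$
\kappa_t=\chi_{B_t}/V_t,\qquad\rho=\Ex\,\kappa_h,\qquad \mu_i=2^{id/p}\,\Pb(h\le2^{-i}),\quad i\ge0 .
$$
We take $\Lambda f=\rho*f$, so that $\lambda=\h\rho$ and $Q_jf$ is the second expansion in~\eqref{two}. A nonnegative radially nonincreasing function $u$ satisfies $\|u\|_{{\cal L}_q}\lesssim\|u\|_q+\|u\|_1$. In particular, $\rho\in L_q$ implies $\rho\in{\cal L}_q$, and $\rho\chi_{\{|t|>1/4\}}\in{\cal L}_\infty$ for every law.

The first lemma accounts for the small values of $h$.

\begin{lem}\label{small}
Let $h_\nu=\max(h,2^{-\nu})$ and $\rho_\nu=\Ex\,\kappa_{h_\nu}$. Then $A_\nu=\|\rho_\nu\|_q$ is a growth sequence of $\Lambda$, it tends to $\|\rho\|_q$, and $\mu_\nu\lesssim A_\nu\lesssim1+\sum_{i\le\nu}\mu_i$. Moreover, $A_\nu=1$ if $p=\infty$, $A_\nu\asymp\Ex h_\nu^{-d}$ if $p=1$, and
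$$
A_\nu\asymp\Big(1+\sum_{i\le\nu}\mu_i^q\Big)^{1/q}\quad\text{if }1<p<\infty .
$$
\end{lem}

{\bf Proof.} The number $A_\nu$ is the supremum of $\Ex\int u\kappa_{h_\nu}$ over nonnegative radially nonincreasing $u$ with $\|u\|_p\le1$. The integral $\int u\kappa_t$ increases as $t$ decreases. Hence $A_\nu\uparrow\|\rho\|_q$. Also, $\rho_{\nu+1}\le2^d\rho_\nu$.

To check (G1), take $\|f\|_X=\|f\|_p+\|\{(\rho*|f|)(k)\}_k\|_{\ell_p}$. For $g\in\PW_{2^\nu}$, let $g^\sharp=\sup_{|y|\le2^{1-\nu}}|g(\cdot+y)|$. Then $\kappa_h*|g|\le\kappa_{h_\nu}*g^\sharp$ pointwise. So Proposition~\ref{bdd} and (F1) give $\|g\|_X\lesssim A_\nu\|g\|_p$.

To check (G2), take an even Schwartz function $K\ge0$ in $\PW_1$ with $\int K=1$ and $K>0$ on $B_2$. Put $K_\nu=2^{\nu d}K(2^\nu\cdot)$. Then $K_\nu*\kappa_h\gtrsim\kappa_{h_\nu}$. For $h\le2^{-\nu}$ this is clear. For $h>2^{-\nu}$ and $x\in B_h$, the set $B_h\cap(x+B_{2^{-\nu}})$ contains a ball of radius $2^{-\nu-1}$. Thus $K_\nu*\rho\gtrsim\rho_\nu$.

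The norms of $\rho_\nu$ in $L_q(\rd\setminus B_{1/4})$ are bounded. So there is $u\ge0$ supported in $B_{1/4}$ with $\|u\|_p\le1$ and $\int u\rho_\nu\ge A_\nu/2-C$. Put $g_\nu=K_\nu*u$. Then $\Lambda g_\nu(0)\ge cA_\nu-C$. For $k\ne0$ and $|t|\le1/4$ we have $g_\nu(k+t)\lesssim|k|^{-d-1}$. The part of $\rho$ outside $B_{1/4}$ is handled by Proposition~\ref{bdd}. This proves (G2).

It remains to estimate $A_\nu$. For $\nu\le\infty$, with $h_\infty=h$,
\begin{equation}\label{W}
\rho_\nu(x)\lesssim\Ex\max(|x|,h_\nu)^{-d}\lesssim W_\nu(x):=1+\sum_{i\le\nu}2^{id/q}\mu_i\chi_{B_{2^{-i}}}(x).
\end{equation}
Let $s\ge0$ and $s+d/q>0$. On the shell $2^{-l-1}<|x|\le2^{-l}$, the $L_q$-norm of $|x|^s(W_\nu-1)$ is
$$
\lesssim\sum_{i\le\min(l,\nu)}2^{-(l-i)(s+d/q)}2^{-is}\mu_i .
$$
By Young's inequality,
\begin{equation}\label{H}
\||x|^sW_\nu\|_{L_q(B_1)}\lesssim1+\|\{2^{-is}\mu_i\}_{i\le\nu}\|_{\ell_q}.
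\end{equation}
The upper bounds follow from~\eqref{W} and from~\eqref{H} with $s=0$. For the lower bounds, note that $\int_{B_{2^{-i}}}\rho_\nu\ge\Pb(h\le2^{-i})$ when $i\le\nu$. H\"older's inequality gives $\mu_\nu\lesssim A_\nu$. For $q>1$, the Hardy--Littlewood maximal theorem gives $\|\{\mu_i\}_{i\le\nu}\|_{\ell_q}\lesssim A_\nu$. The formulas for $p=1,\infty$ are immediate. $\Diamond$

\medskip
Large values of $h$ affect the smoothness of $\h\rho$. Write $\h\kappa_1=T_k+(-1)^kJ_k$, where $k\ge1$ and $T_k$ is the Taylor polynomial of degree $2k-2$. The function $J_k$ is radial, and it is positive off the origin by the alternating Taylor inequalities for the cosine. Its behavior at $0$ and at infinity gives
$$
J_k(\xi)\asymp\min(|\xi|^{2k},|\xi|^{2k-2}).
$$
All derivatives of $\h\kappa_1$ are $O(|\xi|^{-(d+1)/2})$, by the asymptotics of Bessel functions. Interpolation between integer Sobolev norms gives $\|\h\kappa_1\|_{(r)}\lesssim1$ for $r\ge1$. Hence $\|J_k\|_{(r)}\lesssim\min(r^{2k},r^{2k-2})$ for all $r$.

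If $\Ex h^{2k-2}<\infty$, we can average these relations. We get $\h\rho=P_k+(-1)^k\Phi_k$, where $P_k(\xi)=\Ex T_k(h\xi)$ is a polynomial, $\Phi_k(\xi)=\Ex J_k(h\xi)$, and
\begin{equation}\label{Phi}
\Phi_k(\xi)\asymp\omega_k(|\xi|),\qquad\|\Phi_k\|_{(r)}\lesssim\omega_k(r):=\Ex\min((hr)^{2k},(hr)^{2k-2}).
\end{equation}

We introduce the following condition.
\begin{itemize}
\item[$(\mathrm C_\psi)$] $1-\h\phi\h\rho=O(\psi(|\xi|))$ as $\xi\to0$, and $\phi$ satisfies the Strang--Fix condition of an order $n$ with $r^n\lesssim\psi(r)$ on $(0,1]$. If $p\in\{1,\infty\}$ and $\psi=\psi_n$, then also $\Ex h^n<\infty$.
\end{itemize}

\begin{lem}\label{large}
The following are equivalent:
\begin{itemize}
\item[$(a)$] $\|g-Qg\|_p\lesssim\Omega(g)$ on $\PW_\delta$ for some $\delta>0$;
\item[$(b)$] condition $(\mathrm C_\psi)$ holds;
\item[$(c)$] $\phi$ and $\Lambda$ are $\psi$-compatible.
\end{itemize}
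\end{lem}

{\bf Proof.} We begin with an observation. Suppose that $\sigma=O(\psi(|\xi|))$, and that $k$ is the least integer with $\Ex h^{2k}=\infty$. Then
\begin{equation}\label{om}
r^{2k}=o(\omega_k(r)),\qquad\omega_k(r)=o(r^{2k-2}),\qquad\omega_k(r)=O(\psi(r))\qquad(r\to0).
\end{equation}
The first two relations follow from monotone and dominated convergence. For the third, let $v$ be the even part of the smooth function $1/\h\phi-P_k$. Then $v-(-1)^k\Phi_k=O(\psi(|\xi|))$. Since $v$ is smooth and even, either $v=O(|\xi|^{2k})$, or $|v|\gtrsim|\xi|^{2k-2}$ near $0$ along some ray. In both cases $|v-(-1)^k\Phi_k|\gtrsim\omega_k(|\xi|)$ near $0$ along some ray. This proves~\eqref{om}.

$(b)\Rightarrow(c)$. For $p\in\{1,\infty\}$ use Remark~\ref{tay}. For $1<p<\infty$ we show that $\|\sigma\|_{(r)}\lesssim\psi(r)$. A smooth function $u=O(\psi(|\xi|))$ has this property. Indeed, if its order of vanishing at $0$ is $n'<\infty$, then $\|u\|_{(r)}\lesssim r^{n'}\lesssim\psi(r)$. If $u$ is flat, then $\|u\|_{(r)}$ decays faster than any power of $r$.

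If all moments of $h$ are finite, then $\sigma$ itself is smooth. Otherwise
\begin{equation}\label{dec}
\sigma=(1-\h\phi P_k)-(-1)^k\h\phi\,\Phi_k
\end{equation}
with $k$ as above. The second term has the required bound by~\eqref{Phi} and~\eqref{om}. The first term is smooth and is $O(\psi(|\xi|))$.

$(c)\Rightarrow(a)$ is~\eqref{low2}.

$(a)\Rightarrow(b)$. Lemma~\ref{wave} and ($\Omega$4) give $\sigma_l=O(\psi(|\xi|))$ for all $l$. For $l=0$ this is the first requirement. For $l\ne0$ it gives $\h\phi(\xi+l)=O(\psi(|\xi|))$. So the least order $n$ of vanishing of the functions $\h\phi(\cdot+l)$ satisfies $r^n\lesssim\psi(r)$. If all of them are flat, any large $n$ will do.

Finally, let $p\in\{1,\infty\}$ and $\psi=\psi_n$, and suppose that $\Ex h^n=\infty$. Then $2k-2<n$, and~\eqref{om} gives $n<2k$. So $n=2k-1$. The smooth term in~\eqref{dec} is $O(|\xi|^n)$. Hence $(a)$ and Lemma~\ref{wave} yield
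$$
\|\Phi_k(D)g\|_p\lesssim|g|_{W_p^n}
$$
for Schwartz functions $g\in\PW_\delta$. Test this on $g_1(x_1)G(rx_2,\dots,rx_d)$, with $G$ a band-limited Schwartz function, and let $r\to0$. We obtain the same inequality in one variable for the symbol $\Phi_k(te_1)$.

By (F4), the odd function $\Phi_k(te_1)/t^n$ agrees near $0$ with the Fourier transform of a finite measure. Its integrals over $(r,\delta)$ with respect to $dt/t$ are then bounded, because the sine integral is bounded. But
$$
\int_0^\delta\omega_k(t)t^{-n-1}dt\ge\Ex[h^n;\ h>1/\delta]=\infty .
$$
This contradiction completes the proof. $\Diamond$

\begin{rem}\label{tail}\rm
For $1<p<\infty$, condition $(\mathrm C_{\psi_n})$ forces $\Ex h^n<\infty$ if $n$ is even, and $\Pb(h>t)=O(t^{-n})$ if $n$ is odd. This follows from~\eqref{om} and from $\Pb(h>1/r)\le\omega_k(r)$. Conversely, by~\eqref{Phi}, these tail conditions give $\h\rho=P+O(|\xi|^n)$ with a polynomial $P$. Condition $(\mathrm C_{\psi_n})$ then reduces to the Strang--Fix condition of order $n$ and the relation $\h\phi P=1+O(|\xi|^n)$.
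\end{rem}

We can now state the main results.

\begin{theo}\label{main}
Let $1\le p\le\infty$, let $\phi$ be regular, and let $h$ be any positive random variable.
\begin{itemize}
\item[$(A)$] The expansions $Q_jf$ are defined for all $f\in L_p$ and satisfy
$$
\|f-Q_jf\|_p\lesssim\Omega_\psi(f,M^{-j})_p
$$
if and only if $\rho\in L_q$ and $(\mathrm C_\psi)$ holds.
\item[$(B)$] The two-sided estimate
$$
\|f-Q_jf\|_p\asymp\Omega_\psi(f,M^{-j})_p,\qquad f\in L_p,\quad j\ge0,
$$
holds if and only if $\rho\in L_q$, $(\mathrm C_\psi)$ holds, and the function $b(\xi)=\sum_k(\phi*\rho)(k)e^{-2\pi i(k,\xi)}$ satisfies~\eqref{nd}.
\item[$(C)$] Under $(\mathrm C_\psi)$ alone, Theorem~\ref{opt} holds with $A_\nu=\|\rho_\nu\|_q$. If $\psi=\psi_n$ and $0<s<n$, then the supremum of the error on the unit ball of $B^s_{p,\tau}$ is $\asymp\|M^{-j}\|^s$ when $\{2^{-is}\mu_i\}\in\ell_{\tau'}$, and it is infinite otherwise.
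\end{itemize}
\end{theo}

{\bf Proof.} Sufficiency in $(A)$ follows from Lemma~\ref{large} and Theorem~\ref{crit}. Conversely, the estimate in $(A)$ gives $(\mathrm C_\psi)$ by Lemma~\ref{large}. By~\eqref{test} it also makes $\{A_\nu\}$ bounded, so $\rho\in L_q$ by Lemma~\ref{small}. Part $(B)$ follows from $(A)$ and Theorem~\ref{crit}.

Part $(C)$ follows from the two lemmas, Theorem~\ref{opt} and Corollary~\ref{bes}. Indeed, $\mu_\nu\lesssim A_\nu\lesssim1+\sum_{i\le\nu}\mu_i$, so the sequences $\{2^{-\nu s}A_\nu\}$ and $\{2^{-is}\mu_i\}$ belong to $\ell_{\tau'}$ simultaneously. $\Diamond$

\begin{theo}\label{sob}
Let $1\le p\le\infty$ and $n\in\mathbb N$, and let $\phi$ be regular. The inequality
\begin{equation}\label{sobest}
\|f-Q_jf\|_p\lesssim\|M^{-j}\|^n|f|_{W_p^n},\qquad f\in W_p^n,\quad j\ge0,
\end{equation}
holds if and only if $(\mathrm C_{\psi_n})$ holds and $\{2^{-in}\mu_i\}\in\ell_q$. The order $\|M^{-j}\|^n$ is exact on the unit ball of $W_p^n$.
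\end{theo}

{\bf Proof.} By the chain rule it suffices to consider $j=0$.

\emph{Sufficiency.} We first show that
\begin{equation}\label{loc}
\Ex\Big[\int|f|\kappa_h;\ h\le1\Big]\lesssim\|f\|_{W_p^n(B_1)} .
\end{equation}
If $n>d/p$, this is Sobolev's embedding. Let $n\le d/p$. Integrate the identity
$$
\frac d{dt}\int|f|\kappa_t=\frac1t\int(x,\nabla|f|)\kappa_t
$$
over $h\le t\le1$, take expectations, and use~\eqref{W}. The left-hand side of~\eqref{loc} is then
$$
\lesssim\int_{B_1}|f|+\int_{B_1}|\nabla f|\,|x|W_\infty\le\int_{B_1}|f|+\||x|^{1-n}\nabla f\|_{L_p(B_1)}\||x|^nW_\infty\|_{L_q(B_1)} .
$$
The last factor is finite by~\eqref{H}. The preceding one is $\lesssim\|f\|_{W_p^n(B_1)}$ by Hardy's inequality, since $n-1<d/p$. This proves~\eqref{loc}.

Apply~\eqref{loc} at each point of $\zd$, and treat the event $h>1$ by Proposition~\ref{bdd}. We find that the coefficients converge absolutely and that $\|Rf\|_{\ell_p}\lesssim\|f\|_{W_p^n}$. With $g=\eta_\delta(D)f$, Lemma~\ref{large}, ($\Omega$2) and ($\Omega$3) give
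$$
\|f-Qf\|_p\lesssim\|g-Qg\|_p+\|f-g\|_{W_p^n}\lesssim|f|_{W_p^n}.
$$

\emph{Necessity.} Condition $(\mathrm C_{\psi_n})$ follows from ($\Omega$3) and Lemma~\ref{large}. Next, for a finite sequence $x_i\ge0$, put
$$
f=\sum_{i\ge3}x_i2^{i(d/p-n)}\eta_2(2^i\cdot).
$$
This function is supported in $B_{1/4}$, and the gradients of its terms have essentially disjoint supports. Hence $\|f\|_{W_p^n}\lesssim\|\{x_i\}\|_{\ell_p}$. We have $\Lambda f(0)\ge\sum x_i2^{-in}\mu_i$, and the other coefficients have $\ell_p$-norm $\lesssim\|f\|_p$. So~\eqref{sobest} gives $\sum x_i2^{-in}\mu_i\lesssim\|\{x_i\}\|_{\ell_p}$, and we conclude by duality.

Exactness of the order is shown by the functions $g_{\xi,r}(M^j\cdot)$ from the proof of Corollary~\ref{bes}. $\Diamond$

\medskip
If $n>d/p$, and in particular if $p>d$, the condition on $\mu_i$ is automatic. The functions considered in~\cite{KKS} belong to $W_p^n$, and the assumptions made there on $\phi$ and $h$ imply $(\mathrm C_{\psi_n})$. So, for regular kernels, Theorem~\ref{sob} contains the $L_p$-rate $\vartheta^{-jn}$ quoted in the introduction.

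By~\eqref{nd}, the error is never equivalent to $\Omega_n$ when $d\ge2$ and $p\in\{1,\infty\}$. For splines, another measure of smoothness covers these cases too.

\begin{theo}\label{spl}
Let $\h\phi(\xi)=\prod_{i=1}^d\sinc^n\xi_i$ with $n\ge2$, let $1\le p\le\infty$, and let $\rho\in L_q$. Then
\begin{equation}\label{splest}
\|f-Q_jf\|_p\asymp\|f-\Av_jf\|_p,\qquad f\in L_p,\quad j\ge0,
\end{equation}
unless
$$
n=2,\qquad d\ge2,\qquad p\in\{1,\infty\},\qquad\text{and}\qquad\sum_{i\ge0}\frac1{\Ex\min(h^2,4^i)}=\infty .
$$
In this exceptional case the upper estimate in~\eqref{splest} is false.
\end{theo}

{\bf Proof.} Put
$$
\Phi=\Phi_1=1-\h\rho,\qquad\psi(r)=\Ex\frac{h^2r^2}{1+h^2r^2}.
$$
Then $\psi$ is a gauge, $\psi\asymp\omega_1$, and $r^2\lesssim\psi(r)$ on $(0,1]$. Also, $\sigma=\Phi+\h\rho(1-\h\phi)$.

The numbers $(\phi*\rho)(k)$ are nonnegative, their sum is $1$, and they are positive at $k=e_1,\dots,e_d$. Hence $\operatorname{Re}(1-b)\gtrsim|\xi|^2$ on $\td$. By~\eqref{b}, $1-b=\Phi+O(|\xi|^2)$. Therefore
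\begin{equation}\label{bpsi}
\psi(|\xi|)\asymp\Phi(\xi)\lesssim|1-b(\xi)|\quad\text{on }\td .
\end{equation}
For $1<p<\infty$, \eqref{Phi} and (F3) show that $\|\Phi(D)f\|_p\asymp\Omega_\psi(f,I)_p$. So~\eqref{splest} follows from Theorem~\ref{main}$(B)$.

Let $p\in\{1,\infty\}$. Put $\gamma_i=\Ex\min(h^2,4^i)$, $i\in\mathbb Z$, and $u=\Phi/|\xi|^2$. By~\eqref{Phi} and (F3), $u\asymp\gamma_i$ on $2^{-i}U$ and $\|1/u\|_{(2^{-i})}\lesssim1/\gamma_i$.

1) We show that $1/u\in\A$ near $0$ for every law. The function $J=J_1/|\xi|^2$ is smooth and even, and $\|J-J(re_1)\|_{(r)}\lesssim\min(r^2,r^{-2})$. Let $u_i=u(2^{-i}e_1)$. Since $u(\xi)=\Ex\,h^2J(h\xi)$,
$$
\|u-u_i\|_{(2^{-i})}\lesssim\Ex\min(4^{-i}h^4,4^i)\lesssim\sum_{l\le i}4^{l-i}(\gamma_l-\gamma_{l-1}).
$$
To check the last inequality for a fixed $h$, keep the term with the largest $l\le i$ such that $2^l\le h$. Thus the numbers $\varepsilon_i=\|1/u-1/u_i\|_{(2^{-i})}$ satisfy
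$$
\sum_{i\ge0}\varepsilon_i\lesssim\frac1{\gamma_0}+\sum_{l\ge1}\frac{\gamma_l-\gamma_{l-1}}{\gamma_l^2}\le\frac2{\gamma_0}.
$$
Also, $|1/u_{i+1}-1/u_i|\lesssim\varepsilon_i$. Off the origin we have
$$
\frac\eta u=\sum_{i\ge0}\zeta(2^i\cdot)\Big(\frac1u-\frac1{u_i}\Big)+\frac\eta{u_0}+\sum_{i\ge1}\Big(\frac1{u_i}-\frac1{u_{i-1}}\Big)\eta(2^i\cdot),
$$
and both series converge in $\A$.

2) We have $\|\xi^\beta/\Phi\|_{(2^{-i})}\lesssim2^{-i([\beta]-2)}/\gamma_i$. Hence $\xi^\beta/\Phi\in\A$ near $0$ if $[\beta]\ge3$, or if $[\beta]=2$ and $\sum1/\gamma_i<\infty$. By step 1), the same holds for $|\xi|^2/\Phi$.

Outside the exceptional case, therefore, $\xi^\beta/\Phi\in\A$ near $0$ for all $[\beta]=n$. Since $1-\h\phi=c|\xi|^2+O(|\xi|^3)$, the function $\sigma/\Phi$ is in $\A$ near $0$. By~\eqref{b}, so is $(1-b)/\Phi$. By~\eqref{bpsi} and Wiener's lemma, so is $\Phi/(1-b)$. Wiener's lemma also gives $(1-\eta_r)/\Phi\in\A$, since $\rho\in L_1$ and $\h\rho\ne1$ off the origin. Thus $\Omega(f)=\|\Phi(D)f\|_p$ satisfies all the assumptions of Lemma~\ref{red}, and~\eqref{splest} follows.

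3) Let $n=2$ and $d\ge2$, and assume the upper estimate in~\eqref{splest}. Near $0$, the function $\sigma_{e_1}$ is $\xi_1^2$ times a nonvanishing element of $\A$. By Lemma~\ref{wave} and (F4), $\xi_1^2/\Phi$ agrees near $0$ with the Fourier transform of a finite measure $\nu$.

Put $Y(\xi)=(\xi_1^2-\xi_2^2)\zeta(\xi)$. For large $i$, symmetry in $\xi_1$ and $\xi_2$ gives
$$
\int\h Y(2^{-i}x)\,d\nu(x)=\int\h\nu(2^{-i}\xi)Y(\xi)\,d\xi=\frac12\int\frac{(\xi_1^2-\xi_2^2)^2\zeta(\xi)}{|\xi|^2u(2^{-i}\xi)}\,d\xi\asymp\frac1{\gamma_i}.
$$
The function $\h Y$ is a Schwartz function with $\h Y(0)=0$, so $\sum_i|\h Y(2^{-i}x)|$ is bounded. Hence $\sum1/\gamma_i<\infty$. $\Diamond$

\section{Examples}

I. Let $\phi(x)=\prod_i\sinc x_i$, $1<p<\infty$ and $\rho\in L_q$. Then $b=\h\rho$ on $\td$. Theorem~\ref{main}$(B)$ applies with the gauge $\psi$ from the proof of Theorem~\ref{spl}, so~\eqref{splest} holds for this kernel as well.

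If $\Ex h^2<\infty$, the error is equivalent to $\Omega_2(f,M^{-j})_p$. Now suppose that $\Pb(h>t)\asymp t^{-a}$ for large $t$. Near zero, $\psi(r)\asymp r^a$ if $0<a<2$, and $\psi(r)\asymp r^2\log(1/r)$ if $a=2$. These laws are excluded by the assumption $\Ex h^2<\infty$ under which the order $2$ is obtained in~\cite{KKS}. $\Diamond$

\medskip
II. Let $1<p<\infty$, and let $\Pb(h\le t)\asymp t^a$ for small $t$. If $a>d/p$, then $\rho\in L_q$ and the series in~\eqref{optest} can be omitted. Otherwise its optimal form is
$$
\sum_\nu(\nu+1)^{-1/p}E_{\nu,j}(f)\quad\text{if }a=\frac dp,\qquad\sum_\nu2^{\nu(d/p-a)}E_{\nu,j}(f)\quad\text{if }a<\frac dp .
$$
Under $(\mathrm C_{\psi_n})$, estimate~\eqref{sobest} holds exactly when $n+a>d/p$. $\Diamond$

\medskip
III. Let $d=1$ and $h\le1$, and let
$$
\h\phi(\xi)=(1+\alpha s)\sinc^4\xi,\qquad s=\sin^2\pi\xi,\qquad\alpha=\tfrac23(1+\Ex h^2).
$$
This is the kernel of Example~IV in~\cite{KKS}, and it satisfies $(\mathrm C_{\psi_4})$. The convolution of the cubic $B$-spline with $\rho$ equals $\Ex h^3/48$ at $\pm2$ and vanishes at the integers beyond. Hence $b=(1+\alpha s)(1-\alpha s+\gamma s^2)$ with $\gamma=\Ex h^3/3$, and
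$$
1-b=s^2(\alpha^2-\gamma-\alpha\gamma s).
$$
Since $\gamma\le\alpha/2-1/3$, we have $\gamma(1+\alpha)<\alpha^2$. Thus~\eqref{nd} holds, and $\|f-Q_jf\|_p\asymp\Omega_4(f,M^{-j})_p$ for every $1\le p\le\infty$ such that $\rho\in L_q$. $\Diamond$

\medskip
IV. Let $d=1$, $\phi=\chi_{[-1/2,1/2]}$ and $h\equiv1/2$. The upper estimate by $\Omega_1$ holds. However, $b\equiv1$ and $Q\phi=\phi$, so the lower estimate fails. Thus the inequality in~\eqref{nd} does not follow from the other conditions of Theorem~\ref{main}. $\Diamond$

\end{document}
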